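# Parameterized Complexities of Boolean Constraint Reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the reconfiguration of satisfying assignments, parameterized by the number $k$ of true variables, for every finite Boolean constraint language. We treat three rules: token jumping, token addition and removal between two size bounds, and token addition and removal with only an upper bound. For each rule, explicit closure conditions divide the languages into two groups. In the first group, a shortest reconfiguration sequence can be found in fixed-parameter tractable time. In the second group, reachability is XL-complete, and bounding the number of moves makes the problem XNL-complete (binary bound) or XNLP-complete (unary bound).

The three dividing lines are different. The hard cases include dual Horn 3-CNF formulas and, under token jumping, a language for which finding a solution of size $k$ is fixed-parameter tractable.

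## 1 Introduction

This paper asks which local constraints make it hard to move $k$ tokens from one solution to another. Bodlaender, Groenland and Swennenhuis [2] showed that Independent Set Reconfiguration, parameterized by $k$, is XL-complete. They also showed that it is XNL-complete or XNLP-complete when the number of moves is bounded in binary or in unary, respectively. In contrast, reconfiguring vertex covers is fixed-parameter tractable (FPT) [10].

These two problems arise from the constraints $\neg x\vee\neg y$ and $x\vee y$. We determine the complexity for every finite set of Boolean constraints, and find that no third behavior occurs.

#### Constraint reconfiguration

A *language* $\Gamma$ is a finite set of Boolean relations. A *$\Gamma$-formula* is a conjunction of constraints $R(x_1,\dots,x_r)$ with $R\in\Gamma$, in which variables may be repeated. We identify an assignment with its set of true variables, each of which carries a token. Likewise, a relation is a family of sets of positions. A *solution* is a satisfying assignment. We consider three rules.

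- **TJ** (token jumping): every solution has size exactly $k$, and a move replaces one element by another.
- **TAR** (token addition and removal): every solution has size in $[h,k]$, where $h$ is part of the input, and a move adds or removes one element.
- **TAR₀**: the case $h=0$ of TAR, which is the usual rule for minimization problems.

For each rule $\rho$ we have the following problem.

> **$\rho$-Reconfiguration($\Gamma$)**
> **Given:** A $\Gamma$-formula, the size bounds, and solutions $A,B$ within these bounds.
> **Parameter:** $k$.
> **Question:** Is there a sequence of $\rho$-moves from $A$ to $B$ that visits only solutions?

In the *Timed* and *Binary Timed* versions, the input also contains an upper bound $\ell$ on the number of moves, in unary and in binary respectively.

#### The classification

A relation $R$ is *NAND-free* if $P,Q,P\cap Q\in R$ implies $P\cup Q\in R$. It is *OR-free* if $P,Q,P\cup Q\in R$ implies $P\cap Q\in R$. These notions come from [6,12]. We need one further condition.

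For $M,M'\in R$, we say that $R$ *transfers from $M$ to $M'$* if, for all sets $P\subseteq Q$ disjoint from $M\cup M'$,

$$M\cup P,\quad M\cup Q,\quad M'\cup Q\in R\qquad\Longrightarrow\qquad M'\cup P\in R .$$

We call $R$ *coherent* if this holds for all $M,M'\in R$. It is *down-coherent* if this holds whenever $M'\subseteq M$, and *up-coherent* if it holds whenever $M\subseteq M'$. A language has one of these five properties if all its relations do. We call $\Gamma$

- *TJ-tame* if it is NAND-free and coherent;
- *TAR-tame* if it is NAND-free and down-coherent;
- *TAR₀-tame* if it is OR-free, or is both down-coherent and up-coherent.

Let $\rho$ be any of the three rules.

**Theorem 1.** *If $\Gamma$ is $\rho$-tame, then in time $f(k)n^{O(1)}$ one can find a shortest reconfiguration sequence or decide that none exists. Here $n$ is the input size and $f$ is computable. A shortest sequence has at most $f(k)$ moves.*

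**Theorem 2.** *If $\Gamma$ is not $\rho$-tame, then $\rho$-Reconfiguration($\Gamma$) is XL-complete, its Binary Timed version is XNL-complete, and its Timed version is XNLP-complete, all under pl-reductions.*

We do not assume that constants are available. Table 1 lists some instances of the two theorems.

| Constraints | TJ | TAR | TAR₀ |
|---|---|---|---|
| positive clauses, implications, linear equations mod 2, 1-in-3 | FPT | FPT | FPT |
| $(x\ne y)\wedge(y\to(a=b))$ | XL | FPT | FPT |
| $\neg x\vee\neg y$, or all 2-clauses | XL | XL | FPT |
| $\neg x\vee\neg y\vee z$ | XL | XL | FPT |
| $\neg x\vee\neg y\vee z$ together with $x\vee y$ | XL | XL | XL |
| $x\vee y\vee\neg z$ | XL | XL | XL |

*Table 1. In the first row, any finite selection of these constraints may be combined. An entry XL stands for all three completeness results of Theorem 2.*

#### Earlier work

Without size bounds, Gopalan, Kolaitis, Maneva and Papadimitriou [6] proved a dichotomy between P and PSPACE-completeness, later corrected by Schwerdtfeger [12]. Mouawad, Nishimura, Pathak and Raman [9] classified the corresponding shortest path problem. A size bound changes these classifications. For instance, reachability for the last row of Table 1 is polynomial when there is no bound.

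Marx [8] classified the problem of finding a solution of size exactly $k$. It is FPT for *weakly separable* languages and W[1]-complete otherwise. Neither dividing line determines the other under token jumping. The second row of Table 1 is weakly separable and has hard reconfiguration, whereas implications have a hard search problem and easy reconfiguration.

Mouawad, Nishimura, Raman, Simjour and Suzuki [10] proved that reconfiguration is FPT for hitting sets with bounded set size. The arXiv version of their paper also lists bounded-width CNF formulas as tractable. The argument there uses closure under supersets, which holds for positive clauses. The last row of Table 1 shows that the conclusion does not extend to arbitrary clauses unless XL ⊆ FPT. For results on restricted graph classes, see [3,4].

Our proofs use several earlier ideas. Sunflowers were applied to constraints in [8]. Lemma 10 adapts the lattice of valid flip sets from [9] to our hypotheses. Equalities that another variable can switch off were used for NP-hardness in [9]. Running many partial injections in parallel is the idea behind the hardness of intersecting inverse automata [1].

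## 2 Preliminaries

We write $S+v$ and $S-v$ for adding and removing an element. The *distance* between two solutions is the least number of moves between them, possibly $\infty$.

### 2.1 Parameterized reductions and complexity classes

A *pl-reduction* is a parameterized reduction computable in space $g(k)+O(\log n)$, for a computable $g$. The classes XL and XNL contain the problems decidable in deterministic and nondeterministic space $f(k)\log n$, respectively. For XNLP, the nondeterministic machine must also run in time $f(k)n^{O(1)}$.

In the *partitioned* version of independent set reconfiguration, the vertex set is divided into as many parts as there are tokens. Every independent set in the sequence must have one vertex in each part.

**Theorem 3** ([2, Theorems 1–3 and Section 3]). *Under token jumping, Independent Set Reconfiguration and its Binary Timed and Timed versions are complete for XL, XNL and XNLP, respectively, under pl-reductions. The same holds for the partitioned versions.*

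The membership part of Theorem 2 is immediate. A solution takes $O(k\log n)$ bits, and a move can be checked in this space. Reingold's logarithmic-space algorithm for undirected connectivity [11] gives membership in XL. For the timed versions, we guess the moves and count them up to $\min(\ell,(n+1)^k)$.

### 2.2 Restrictions and closure properties

A constraint $c$, possibly with constants among its arguments, has a set $V_c$ of variables and a family $R_c\subseteq 2^{V_c}$ of satisfying assignments. We call $R_c$ a *restriction* of its relation. The five properties above pass to restrictions: replace each variable by the positions it occupies, and include the positions of the constant 1 in every assignment.

A relation that is not NAND-free has $\neg x\vee\neg y$ as a restriction. To see this, take a violating pair $P,Q$, and put 1 on $P\cap Q$, $x$ on $P\setminus Q$, $y$ on $Q\setminus P$, and 0 elsewhere. In the same way, a relation that is not OR-free has $x\vee y$ as a restriction.

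**Lemma 4.** *A NAND-free relation $R$ is up-coherent. If it is also down-coherent, then it transfers from $M$ to $M'$ whenever $M\cap M'\in R$ or $M\cup M'\in R$.*

*Proof.* Let $M,M',P,Q$ satisfy the hypotheses of the transfer condition. If $M\subseteq M'$, then $M\cup P$ and $M'$ intersect in $M$, so $M'\cup P\in R$. This proves the first statement.

Suppose that $N=M\cap M'\in R$, and put $T=M'\cup Q$. As $T\cap M=N$, we have $T\cup M\in R$. Transfer from $M$ to $N$, applied to $P\subseteq T\setminus N$, gives $N\cup P\in R$. This set meets $M'$ in $N$, so $M'\cup P\in R$.

Suppose instead that $U=M\cup M'\in R$. NAND-freeness gives $U\cup P\in R$ and $U\cup Q\in R$. Transfer from $U$ to $M'$ finishes the proof. ∎

## 3 Constants and Switches

This section reduces every hard language to one of a few gadgets.

### 3.1 Eliminating constants

Call $\Gamma$ *increasing* if all its relations are closed under supersets, and *decreasing* if all are closed under subsets.

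**Lemma 5.** *If $\Gamma$ is neither increasing nor decreasing, then constants can be eliminated from $\Gamma$-formulas by a pl-reduction that preserves distances, under each rule.*

*Proof.* Take new variables $t_1,t_2,z_1,z_2$. Impose every $\Gamma$-constraint on them that is satisfied when exactly $t_1,t_2$ are true. Replace the constants 1 and 0 by $t_1$ and $z_1$, and add $t_1,t_2$ to $A$ and $B$. Increase $k$ by two, and under TAR also increase $h$ by two. We show that no move changes a new variable.

A move changes at most one $t_i$ and at most one $z_i$, so some $t_j$ and some $z_{j'}$ are unchanged. There are $R\in\Gamma$, $X\in R$ and a position $p$ with $X+p\notin R$. The constraint with $t_j$ on $X$, $z_i$ on $p$ and $z_{j'}$ elsewhere prevents $z_i$ from changing.

There are also $R'\in\Gamma$, $X'\in R'$ and $p'$ with $X'-p'\notin R'$. The constraint with $t_i$ on $p'$, $t_j$ on $X'-p'$ and $z_{j'}$ elsewhere prevents $t_i$ from changing. ∎

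### 3.2 Switches

A *switch* is a gadget with two states, *open* and *closed*. There are three types.

1. One variable, which is true when the switch is open.
2. One variable, which is true when the switch is closed.
3. Two variables, constrained to differ. The first is true when the switch is open.

We say that $\Gamma$ *implements* a type if the following can be written as $\Gamma$-formulas with constants and without auxiliary variables. For type 3 we also require the disequality itself.

- $\mathrm{Link}(s;a,b)$. If the switch $s$ is closed, this is equivalent to $a=b$. If $s$ is open, it is satisfied by at least all pairs with $a\le b$.
- $\mathrm{Pay}(s;w)$. This is equivalent to "if $s$ is open, then $w=1$".

In particular, $\mathrm{Link}(s;0,v)$ says exactly that $v=0$ when $s$ is closed.

**Lemma 6.**

1. *If $\Gamma$ is not down-coherent, it implements type 1, with Link and Pay closed under union.*
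2. *If $\Gamma$ is neither up-coherent nor OR-free, it implements type 2.*
3. *If $\Gamma$ is NAND-free and down-coherent but not coherent, it implements type 3.*

*Proof.* Suppose that transfer from $M$ to $M'$ fails in $R$, as witnessed by $P\subseteq Q$. Then $M\neq M'$ and $\emptyset\ne P\ne Q$. Substitute

$$1\text{ on }M\cap M',\quad x\text{ on }M\setminus M',\quad y\text{ on }M'\setminus M,\quad b\text{ on }P,\quad a\text{ on }Q\setminus P,$$

and 0 elsewhere. Omit $x$ or $y$ if its set of positions is empty. Regard $x=1,y=0$ as open and $x=0,y=1$ as closed.

The open state allows $(a,b)=00,01,11$. The closed state allows $00$ and $11$ and forbids $01$. If it allows $10$, then fixing the closed state gives an implication as a restriction, and we conjoin $a\to b$. Either way, we obtain Link.

(1) Choose $M'\subset M$, so that only $x$ occurs. Setting $a=0$ gives $b\to x$, so implications are available. We conjoin $a\to b$ in any case. Then Link is

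$$\{\emptyset,\ \{x\},\ \{x,b\},\ \{x,a,b\},\ \{a,b\}\},$$

and we let Pay be $x\to w$. Both are closed under union.

(2) Choose $M\subset M'$, so that only $y$ occurs. Let Pay be $y\vee w$.

(3) By Lemma 4, neither $M\cap M'$ nor $M\cup M'$ is in $R$. Hence both $x$ and $y$ occur, and setting $a=b=0$ gives $x\ne y$. For Pay, use Link with $x$ and $y$ exchanged and with $(a,b)=(w,1)$. ∎

## 4 XL-, XNL- and XNLP-completeness

Independent set reconfiguration relies on tokens excluding one another, which a NAND-free language cannot express directly. We use a bounded number of switches instead. The size bound keeps some switch closed, and a closed switch holds a set of tokens in place. Passing from one closed switch to the next applies a partial injection to that set.

### 4.1 Walks in a lifted graph

Let $H$ be a simple triangle-free graph, $\Omega$ a finite set, and $\kappa\ge1$. Each edge $e$ has a fixed orientation and carries a partial injection $\pi_e$ of $\Omega$.

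The *lift* $\hat H$ has vertices $(p,\sigma)$, where $p\in V(H)$ and $\sigma\subseteq\Omega$ has size $\kappa$. If $e$ is oriented from $p$ to $p'$ and $\sigma\subseteq\operatorname{dom}\pi_e$, then $\hat H$ has an undirected edge between $(p,\sigma)$ and $(p',\pi_e(\sigma))$. This edge *lies over* $e$. We write $\hat e$ for an edge over $e$.

At each vertex of $\hat H$, at most one edge lies over any given edge of $H$. Thus a walk that never immediately repeats an edge projects to a walk with the same property. If it has three edges, its projection has four distinct vertices, since $H$ is triangle-free.

Take a partitioned independent set instance with graph $G$, parts $V_1,\dots,V_{k_0}$, and independent sets $I,I'$ at jumping distance $\Delta$. We may assume $k_0\ge2$. Name the vertices by strings in $\{0,1\}^d$, where $d\geq1$ is the least length that suffices.

**The ground set.** Let $\Omega$ consist of the tuples $(i,j,u,v,\tau)$ with $1\le i<j\le k_0$ and $u,v\in\{0,1\}^d$. The *phase* $\tau$ is either $\bot$ or a pair $(q,z)$, where $q\in[1,k_0]$ and $z$ is a binary string of length between 1 and $d$. If $\tau=\bot$, we require that $u\in V_i$ and $v\in V_j$ be nonadjacent vertices. Put $\kappa=\binom{k_0}{2}$.

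For $x\in(\{0,1\}^d)^{k_0}$, let

$$\sigma(x,\tau)=\{(i,j,x_i,x_j,\tau):i<j\}.$$

Then $\sigma(x,\bot)\subseteq\Omega$ exactly when $x$ lists an independent set with $x_i\in V_i$. Put $\sigma_I=\sigma(I,\bot)$ and $\sigma_{I'}=\sigma(I',\bot)$.

**The letters.** We define $2k_0+1$ partial injections.

- For $q\in[1,k_0]$ and $b\in\{0,1\}$, the letter $\alpha_{q,b}$ changes phase $\bot$ to $(q,b)$, and changes phase $(q,z)$ to $(q,zb)$ if $|z|<d$.
- The letter $\gamma$ is defined in the phases $(q,z)$ with $|z|=d$. It replaces $u$ by $u\oplus z$ if $i=q$, and $v$ by $v\oplus z$ if $j=q$.

**The graph $H$.** Start with a vertex $o$. For each letter, attach an oriented 4-cycle at $o$ whose first edge carries that letter. Also attach two paths $o,o_1,o_2$ and $o,o'_1,o'_2$. All other edges carry the identity. The number of edges is $m=8k_0+8$.

**Lemma 7.** *The distance in $\hat H$ from $(o_2,\sigma_I)$ to $(o'_2,\sigma_{I'})$ is*

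$$L=4+4(2d+1)\Delta .$$

*Proof.* A shortest path projects to the first pendant path, then a series of complete 4-cycles, then the second pendant path. Each cycle applies a letter or its inverse. We must therefore show that a shortest word taking $\sigma_I$ to $\sigma_{I'}$ has length $(2d+1)\Delta$.

Where defined, the letters and their inverses map sets of the form $\sigma(x,\tau)$ to sets of that form. Between consecutive visits to phase $\bot$, the index $q$ is fixed, so only $x_q$ can change. A change requires building a string of length $d$, applying $\gamma$ or its inverse, and erasing a string of length $d$. This takes at least $2d+1$ letters.

Conversely, a jump from $x_q$ to $x'_q$ is performed by exactly $2d+1$ letters, using $z=x_q\oplus x'_q$. ∎

### 4.2 Simulating the walk with switches

Suppose that $\Gamma$ implements some type of switch. In this subsection, a move is an addition or removal for types 1 and 2, and a jump for type 3. Put

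$$\omega=2\kappa+2,\qquad \beta=5\kappa+(m-1)\omega .$$

**Variables.** Each vertex $p$ of $H$ has a *layer* of variables $(p,\xi)$, for $\xi\in\Omega$. Each edge $e$, oriented from $p$ to $p'$, has

- a switch $s_e$;
- $\omega$ *weight variables*;
- a *middle variable* $(e,\xi)$ for each $\xi\in\operatorname{dom}\pi_e$.

The *triples* of $e$ are the pairwise disjoint sets $\{(p,\xi),(e,\xi),(p',\pi_e(\xi))\}$. For a lifted edge $\hat e$, let $T(\hat e)$ be the union of its $\kappa$ triples. Variables that do not belong to switches are called *ordinary*.

**Constraints.** For each edge $e$ we impose the following.

1. $\mathrm{Link}(s_e;a,b)$, for each triple of $e$, its middle variable $a$, and both of its other variables $b$.
2. $\mathrm{Link}(s_e;0,v)$, for each variable $v$ in the two layers of $e$ that lies in no triple of $e$.
3. $\mathrm{Link}(s_e;0,v)$, for each middle variable $v$ of an edge vertex-disjoint from $e$.
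4. $\mathrm{Pay}(s_e;w)$, for each weight variable $w$ of $e$.

If $s_e$ is closed, the true variables in the two layers and the middle of $e$ form a union of triples of $e$. If $s_e$ is open, constraints 1–3 for $e$ hold provided that each true middle variable has its whole triple true.

**Initial and final solutions.** For a two-edge path $\hat f,\hat e$ in $\hat H$, define $S(\hat f,\hat e)$ as follows. The switch $s_e$ is closed and all others are open. The true ordinary variables are $T(\hat f)\cup T(\hat e)$ and the weight variables of all edges except $e$. This is a solution with $\beta$ true ordinary variables.

Let $A$ be this solution for the path over $o_2,o_1,o$ with set $\sigma_I$. Let $B$ be this solution for the path over $o,o'_1,o'_2$ with set $\sigma_{I'}$.

**Size bound.** We choose $k$, and a number $\lambda$ of moves per step, according to the type.

| Type | $k$ | $\lambda$ |
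|---|---|---|
| 1 | $\beta+m-1$ | $2(2\kappa+\omega)+2$ |
| 2 | $\beta+2$ | $2(2\kappa+\omega)+2$ |
| 3 | $\beta+m$ | $2\kappa+\omega+2$ |

**Lemma 8.** *Among solutions of size at most $k$, the distance from $A$ to $B$ is $\lambda(L-2)$. For type 1, a finite distance is attained by a sequence whose sizes alternate between $k$ and $k-1$.*

*Proof.* The upper bound follows by applying the next claim along a shortest path of $\hat H$.

**Claim 8.1.** *If $\hat f,\hat e,\hat g$ is a path, then $\lambda$ moves lead from $S(\hat f,\hat e)$ to $S(\hat e,\hat g)$.*

*Proof.* Proceed in four stages.

1. Alternately remove a variable of $T(\hat f)\setminus T(\hat e)$ and add one of $T(\hat g)\setminus T(\hat e)$. Remove middle variables first, and add middle variables last.
2. Close $s_g$.
3. In $\omega$ pairs of operations, add a weight variable of $e$ and remove one of $g$. Add first for type 1, and remove first for type 2.
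4. Open $s_e$.

For type 3, each pair of operations in stages 1 and 3 is one jump, as is each change of a switch.

Every true middle variable always has its whole triple true, and every open switch has its weight variables true. Stage 1 does not touch the layers of $e$ and uses only middle variables of edges meeting $e$. In stages 2–4, the true layer and middle variables are exactly $T(\hat e)\cup T(\hat g)$. Thus all constraints hold. The sizes and the number of moves are as stated. ◁

For the lower bound, fix any sequence starting at $A$. Each move either changes one switch and nothing else, or changes only ordinary variables. For type 3, this is because the two variables of a switch must change together.

**Claim 8.2.** *At all times there is a nonempty set $\hat E$ of lifted edges with a common endpoint, lying over exactly the edges with closed switches. For $\hat e\in\hat E$, the true variables in the two layers and the middle of $e$ are exactly $T(\hat e)$.*

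*Proof.* This holds at $A$. A move on ordinary variables adds at most one variable and removes at most one. It therefore cannot change which triples of a closed edge are true.

Suppose that $s_g$ is being closed. By constraint 3, $g$ meets every edge that is already closed. Since $H$ is triangle-free, $g$ and these edges share a vertex $p$. The true variables of layer $p$ represent a set $\sigma$ of size $\kappa$. Constraints 1 and 2 now force the true triples of $g$ to be those of the lifted edge at $(p,\sigma)$.

Opening a switch deletes an edge from $\hat E$. To open the last closed switch, all weight variables must already be true. There would then be at least $3\kappa+m\omega=\beta+2$ true ordinary variables just before the move. Together with the switch variables, this exceeds $k$ for each type. ◁

An *arrival* is a move that changes $\hat E$ from $\{\hat f,\hat e\}$ to $\{\hat e\}$.

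**Claim 8.3.** *The solution after this arrival is $S(\hat f,\hat e)$.*

*Proof.* All $\beta$ ordinary variables of $S(\hat f,\hat e)$ must be true, both before and after the move. For types 1 and 3, these and the switch variables exhaust the size bound after the move. For type 2, they exhaust it before the move. Hence no other ordinary variable is true. ◁

Now suppose that the sequence ends at $B$. List $A$, the solutions after all arrivals, and $B$, in this order, as

$$S(\hat f_0,\hat e_0),\ \dots,\ S(\hat f_N,\hat e_N).$$

Let $\hat p_i$ be the common endpoint of $\hat f_i$ and $\hat e_i$. Then $\hat p_{i+1}$ is an endpoint of $\hat e_i$. Indeed, once a second switch is closed, the common endpoint of $\hat E$ stays fixed until the next arrival. For the last term, observe that $\hat e_{N-1}=\hat e_N$.

Thus $\hat p_0,\dots,\hat p_N$ is a walk that may pause, and it leaves $\hat p_i$ only along $\hat e_i$. We erase its loops. Let $i_0$ be the last index with $\hat p_{i_0}=\hat p_0$. While $i_j<N$, let $i_{j+1}$ be the last index with $\hat p_{i_{j+1}}=\hat p_{i_j+1}$. This ends with some $i_J=N$.

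The vertex $(o'_2,\sigma_{I'})$ has degree one, so it is none of the $\hat p_i$. Hence $\hat e_{i_0},\dots,\hat e_{i_J}$ is a path from $(o_1,\sigma_I)$ to $(o'_2,\sigma_{I'})$. It follows that $J\ge L-2$.

Consider two consecutive selected solutions $S(\hat f,\hat e)$ and $S(\hat f',\hat g)$. The walk $\hat f,\hat e,\hat g$ projects to a path on four distinct vertices. So the $2\kappa$ variables of $T(\hat g)\setminus T(\hat e)$ are false in the first solution and true in the second. The same holds for the $\omega$ weight variables of $e$.

Both solutions have $\beta$ true ordinary variables, so at least $2\kappa+\omega$ ordinary variables also become false. In addition, both $s_e$ and $s_g$ change. This takes at least $\lambda$ moves, and summing over the $J$ consecutive pairs proves the lower bound. ∎

### 4.3 Proof of Theorem 2

Suppose that $\Gamma$ is not $\rho$-tame. We first allow constants. One of the following four cases applies.

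**$\Gamma$ is not NAND-free, and $\rho$ is TJ or TAR.** The constraint $\neg x\vee\neg y$ expresses independent sets, so Theorem 3 applies directly to TJ. For TAR, take $h=k-1$. Removals and additions then alternate, and the distance is twice the jumping distance, as in [7].

**$\Gamma$ is not down-coherent.** Use switches of type 1. Lemma 8 gives distance $\lambda(L-2)$ under TAR₀, and under TAR with $h=k-1$.

For TJ, use $k-1$ tokens. The first variable removed and the last variable added in the construction of Claim 8.1 can be fixed independently of the path. Call them $u$ and $x$, and take the solutions $A-u$ and $B-x$ as endpoints. The sets of size $k-1$ in the sequence of Lemma 8 give $\lambda(L-2)/2-1$ jumps.

Conversely, the solutions are closed under union by Lemma 6. Every jump can therefore be split into an addition followed by a removal. So $j$ jumps give $2j+2$ moves from $A$ to $B$, with all sizes at most $k$. The jumping distance is thus exactly $\lambda(L-2)/2-1$.

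**$\rho$ is TAR₀, and $\Gamma$ is neither OR-free nor up-coherent.** Use switches of type 2.

**$\rho$ is TJ, and $\Gamma$ is NAND-free and down-coherent but not coherent.** Use switches of type 3.

In the last three cases, Lemmas 7 and 8 express the new distance as an increasing affine function of $\Delta$. We apply the same function to the bound $\ell$, in unary or in binary. The new parameter is $O(k_0^3)$. Variables and constraints have names of $O(\log n+\log k_0)$ bits and can be listed in that much space. We thus have pl-reductions from the partitioned problems of Theorem 3.

It remains to remove the constants. An increasing language is NAND-free and coherent, and hence tame for every rule. By Lemma 5, we need only consider decreasing languages. These are OR-free and coherent, so only the first case can arise.

Let $R$ be decreasing, with $P,Q\in R$ and $P\cup Q\notin R$. The constraint $R(z,\dots,z)$ forces $z=0$. Choose a minimal $F\subseteq P\cup Q$ outside $R$, and note that $|F|\ge2$. Put $x$ on one position of $F$, $y$ on the rest of $F$, and $z$ elsewhere. This expresses $\neg x\vee\neg y$ without constants. ∎

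## 5 Membership in FPT

We compute a set of variables, of size bounded in terms of $k$, that contains some shortest sequence. Breadth-first search on its subsets then proves Theorem 1.

First let $\rho$ be TAR₀ and let $\Gamma$ be OR-free. We use the reordering argument of [6]. If $S$, $S+x$ and $S+x-y$ are solutions with $y\ne x$, then OR-freeness of each constraint shows that $S-y$ is a solution. So a shortest sequence can be reordered to have all removals before all additions. It then uses only variables of $A\cup B$.

In all remaining cases, $\Gamma$ is down-coherent and up-coherent, by definition or by Lemma 4. For TAR and TJ it is also NAND-free, and for TJ it is coherent. Let $r\geq1$ bound the arities in $\Gamma$.

### 5.1 Cores of constraints

A *sunflower* with kernel $Y$ is a family of sets that all contain $Y$ and whose pairwise intersections equal $Y$. Its *petals* are the members with $Y$ removed. Any family of more than $j!(p-1)^j$ distinct $j$-element sets contains a sunflower with $p$ members [5]. The usual greedy proof finds one in polynomial time.

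**Lemma 9.** *In polynomial time we can assign to each constraint $c$ a* core *$C_c\subseteq V_c$ such that*

1. *$V_c\cap(A\cup B)\subseteq C_c$;*
2. *$S\cap C_c\in R_c$ for every solution $S$ of size at most $k$;*
3. *the set $K=A\cup B\cup\bigcup_c C_c$ has size $O(k^r)$.*

*Proof.* Start with $C_c=V_c$, so that (1) and (2) hold. Put $p=2^{2^r}k+2k+2$. Suppose that the distinct cores contain a sunflower with $p$ members and kernel $Y$.

Discard the member equal to $Y$, if there is one, and the at most $2k$ members whose petals meet $A\cup B$. Choose a constraint for each remaining member. Some $k+1$ of these constraints have the same family $\{X\subseteq Y:X\in R_c\}$.

A solution $S$ of size at most $k$ misses one of their petals. By (2), $S\cap Y$ belongs to this common family. We may therefore replace all $k+1$ cores by $Y$, preserving (1) and (2).

Each replacement decreases $\sum_c|C_c|$. Repeating it leaves at most $(r+1)!\,p^r$ distinct cores. ∎

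Write $F_c=V_c\setminus C_c$. A variable of $K$ may belong to $F_c$, but a variable outside $K$ belongs to no core.

### 5.2 Accessible sets

Let $R$ be a restriction of a relation in $\Gamma$, and let $M\in R$. An ordering of a set $P$ disjoint from $M$ is *valid* if the union of $M$ with each prefix is in $R$. We call $P$ *$M$-accessible* if it has a valid ordering.

**Lemma 10.** *Let $P$ be $M$-accessible.*

1. *If $v\in P$ and $M\cup(P-v)\in R$, then deleting $v$ from any valid ordering of $P$ leaves a valid ordering.*
2. *The $M$-accessible subsets of $P$ are closed under union and intersection.*
3. *If $R$ is NAND-free and $M\subseteq T\in R$, then $T\cup P\in R$.*

*Proof.* Let $P_i$ be the prefixes of a valid ordering, and let $v$ be its $j$-th element.

(1) For $i\ge j$, transfer from $M\cup P_j$ to $M\cup P_{j-1}$, using $P_i\setminus P_j\subseteq P\setminus P_j$. This gives $M\cup(P_i-v)\in R$.

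(2) Suppose that $M+v\in R$. For $i<j$, transfer from $M$ to $M+v$, using $P_i\subseteq P_{j-1}$. This gives $(M+v)\cup P_i\in R$, so $v$ can be moved to the front of the ordering.

Iterate this with the base enlarged each time. We find that any accessible $Z\subseteq P$ can be moved to the front without changing the order of the other elements.

Now let $Z,Z'\subseteq P$ be accessible. Moving first $Z'$ and then $Z$ to the front makes $Z\cup Z'$ a prefix, so it is accessible.

For the intersection, take one valid ordering of $P$ starting with $Z$ and another starting with $Z'$. Delete the elements of $P\setminus Z'$ from the first ordering, in the reverse of their order in the second. Each deletion is permitted by (1). The result is a valid ordering that starts with $Z\cap Z'$.

(3) The sets $T\cup P_{i-1}$ and $M\cup P_i$ intersect in $M\cup P_{i-1}$ or in $M\cup P_i$. By induction and NAND-freeness, $T\cup P_i\in R$ for every $i$. ∎

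### 5.3 What a token needs

Fix a reconfiguration sequence $A=S_0,\dots,S_\ell=B$. For a constraint $c$, put $M_t=S_t\cap C_c$ and $P_t=S_t\cap F_c$. By Lemma 9, $M_t\in R_c$.

**Lemma 11.** *For every $t$, the set $P_t$ is $M_t$-accessible in $R_c$. For $u\in P_t$, let $D_t(c,u)$ be the least accessible subset of $P_t$ containing $u$. If also $u\in P_{t+1}$, then $D_{t+1}(c,u)=D_t(c,u)$.*

*Proof.* Initially $P_0=\emptyset$. The least subsets exist by Lemma 10(2). We consider the possible changes to the pair $(M,P)$.

Suppose that only $M$ changes, to $M'$. Either $M$ and $M'$ are comparable, or the rule is TJ and $R_c$ is coherent. Transfer in both directions shows that, for $Z\subseteq P$, we have $M\cup Z\in R_c$ if and only if $M'\cup Z\in R_c$. So the accessible subsets of $P$ do not change.

Suppose that $P$ gains or loses one element and $M$ is unchanged. Accessibility is preserved, by appending the element or by Lemma 10(1). The least subsets for the surviving elements are preserved by closure under intersection.

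The remaining possibility is a jump from $u$ to $v$ within $V_c$, with $u$ and $v$ not both in $C_c$. We claim that $M\cup P+v\in R_c$.

- If $v\in C_c$, then $M+v=M_{t+1}\in R_c$, and this set meets $M\cup P$ in $M$.
- If $u\in C_c$, then $S_{t+1}\cap V_c$ meets $M$ in $M-u=M_{t+1}\in R_c$.
- If $u,v\in F_c$, apply Lemma 10(3) with $T=S_{t+1}\cap V_c$.

In the first two cases the claim follows from NAND-freeness. Within this constraint, the jump thus splits into an addition followed by a removal. The intermediate core part is $M_t$ or $M_{t+1}$, so both steps are covered above. ∎

For $u\in S_t$, define the set of variables that $u$ *needs* at time $t$ by

$$N_t(u)=\bigcup_{c\,:\,u\in F_c}\bigl(D_t(c,u)-u\bigr)\subseteq S_t .$$

A *stay* of $u$ is a maximal interval of times at which $u$ is true. We record two consequences.

**(N1)** The set $N_t(u)$ is constant during a stay of $u$, so its members are true throughout that stay. If $u\notin K$, their stays began strictly earlier. Indeed, the stay of $u$ begins with a move, and that move adds only $u$.

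**(N2)** If $v\in S_t\setminus K$ is needed by no variable at time $t$, then $S_t-v$ is a solution. For each $c$, its core part is still $M_t$. Its remaining part $P_t-v$ is the union of the sets $D_t(c,u)$ with $u\in P_t-v$, and is accessible by Lemma 10(2).

### 5.4 A bounded set of variables

We now describe the possible needs without reference to a sequence. Let $X\subseteq K$. A set $Z$ not containing $u$ is an *$X$-support* of $u$ if the following holds for each $c$ with $u\in F_c$: we have $X\cap C_c\in R_c$, and $Z+u$ contains an $(X\cap C_c)$-accessible subset of $F_c$ that includes $u$.

Put $X_t=S_t\cap K$. Then $N_t(u)$ is an $X_t$-support of $u$. It is inclusion-minimal, because any support inside $S_t$ must contain every $D_t(c,u)-u$.

For given $X$ and $u$, there are at most $r^k$ minimal supports of size at most $k$, and we can list them by branching. Start with $Z=\emptyset$. Whenever the condition fails for some $c$, branch on adding a variable of $F_c\setminus(Z+u)$, up to depth $k$.

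**Spare variables.** A lower bound on the size may force tokens onto variables that nothing needs. We reserve variables for this purpose.

Let $\mathcal J$ be a nonempty family of subsets of $K$. A sequence $w_1,\dots,w_q$ of distinct variables outside $K$ is *$\mathcal J$-safe* if $X\cup\{w_1,\dots,w_{i-1}\}$ is an $X$-support of $w_i$, for all $i$ and all $X\in\mathcal J$.

Build a $\mathcal J$-safe sequence $W_{\mathcal J}$ greedily, stopping when it has length $k$ or cannot be extended. If it has length less than $k$, it contains every variable of every $\mathcal J$-safe sequence. Otherwise the first missing variable of such a sequence would extend it.

**The set $K_k$.** Let $K_0=K\cup\bigcup_{\mathcal J}W_{\mathcal J}$. Obtain $K_{i+1}$ from $K_i$ by adding all minimal $X$-supports of size at most $k$, for all $u\in K_i$ and all $X\subseteq K$. The size of $K_k$ is bounded by a computable function of $k$, and $K_k$ can be computed in FPT time.

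**Lemma 12.** *If $B$ is reachable from $A$, then some shortest sequence uses only variables of $K_k$.*

*Proof.* Among the shortest sequences, choose one minimizing $\sum_t|S_t\setminus K_0|$.

**Claim 12.1.** *During each stay $I$ of a variable $v\notin K_0$, some variable needs $v$.*

*Proof.* Suppose not. By (N2), $S_t-v$ is a solution for every $t\in I$. Under TAR₀, omitting this stay gives a shorter sequence. We may therefore assume that the rule is TAR or TJ, so that $\Gamma$ is NAND-free.

Let $\mathcal J=\{X_t:t\in I\}$. Order the variables outside $K$ that are true throughout $I$ by the beginnings of their stays. By (N1), this sequence is $\mathcal J$-safe. It contains $v$, and $v\notin W_{\mathcal J}$, so $W_{\mathcal J}$ has length $k$.

As there are at most $k$ tokens, some member of $W_{\mathcal J}$ is not true throughout $I$. Let $w$ be the first such member. At each time $t\in I$ with $w\notin S_t$, replace $S_t$ by $S_t-v+w$.

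This is a solution. The set $S_t-v$ contains $X_t$ and all predecessors of $w$ in $W_{\mathcal J}$, so it is an $X_t$-support of $w$. For each constraint containing $w$, Lemma 10(3) therefore allows us to add $w$ to $S_t-v$.

The sizes are unchanged. On $I$ and at the two neighboring times, we have replaced the pair of truth values of $(v,w)$ by their minimum and maximum, in that order. Sorting a pair increases neither the number of additions nor the number of removals between consecutive times. Consecutive sets are thus equal or one move apart.

The new sequence is no longer than the old one and has a smaller value of $\sum_t|S_t\setminus K_0|$. This is a contradiction. ◁

Take any stay of a variable $u_0\notin K_0$. As long as $u_i\notin K_0$, use the claim to choose a variable $u_{i+1}$ that needs $u_i$ at some time during its stay. By (N1), the corresponding stay of $u_{i+1}$ is contained in that of $u_i$. It begins strictly later if $u_{i+1}\notin K_0$.

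The chosen variables are therefore distinct and simultaneously true. So the process ends with $u_j\in K_0$ for some $j<k$. Each $u_i$ with $i<j$ lies in a minimal support of $u_{i+1}$ of size at most $k$. Hence $u_0\in K_j\subseteq K_k$. ∎

Breadth-first search on the solutions contained in $K_k$ finds a shortest sequence, and that sequence has fewer than $2^{|K_k|}$ moves. This proves Theorem 1.

## 6 Conclusion

For Boolean constraints of bounded arity, the pattern that Bodlaender, Groenland and Swennenhuis found for independent sets is the only alternative to fixed-parameter tractability. Either all finite distances are bounded in terms of $k$, or reachability and its two timed versions are complete for XL, XNL and XNLP.

The choice of rule matters here. Every TJ-tame language is TAR-tame, and every TAR-tame language is TAR₀-tame. Table 1 shows that both inclusions are strict.

We have not classified the problems with $k+\ell$ as the parameter. Our results also do not address token sliding or the question from [2] about graphs with a forbidden induced subgraph. Finally, dominating sets require constraints of unbounded arity, which suggests the following problem.

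**Problem 13.** Does the dichotomy extend to languages of unbounded arity, or to larger finite domains in which $k$ counts the variables with a nonzero value?
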